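# Refined topological recursion on all curves of hypergeometric type: a proof of the Kidwai–Osuga conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kidwai and Osuga expressed the refined topological recursion free energies of four of the nine spectral curves of hypergeometric type through refined BPS structures. They conjectured the same formula for the five curves with double poles. We prove the conjecture for all genera and all values of the parameters. We also compute the refined Voros coefficients of these curves. Finally, we extend the free energy formula to a recursion with a new parameter at each simple pole. One value of this parameter gives the invariants of Kidwai and Osuga, and another gives the refined Donaldson–Thomas invariants.

## 1. Introduction

**Previous results.** In the unrefined case, Iwaki, Koike and Takei [IKT] computed the free energies and Voros coefficients of all curves of hypergeometric type. Iwaki and Kidwai [IK] expressed them through BPS structures.

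For the refined recursion of [KO1, O1], Kidwai and Osuga [KO2, Theorem 1.1] treated the Weber, Whittaker, degenerate Bessel and Airy curves. For the Gauss, degenerate Gauss, Legendre, Kummer and Bessel curves, they conjectured the free energy formula [KO2, Conjecture 1.2] and checked it in low genus. They gave no formula for the Voros coefficients of these five curves.

Since then, Chidambaram, Dołęga and Osuga [CDO] have shown that the recursion computes the correlators of the classical β-ensembles, and Fantini and Osuga [FO] have Borel-summed the Weber free energy. Kidwai and Williams [KW], following Haiden [H], computed the refined Donaldson–Thomas (DT) invariants of quadratic differentials. When there are simple poles, these differ from the invariants of [KO2]. To my knowledge, the conjecture has remained open for each of the five curves.

**What is new.**

1. We prove the conjecture (Theorem A, Corollary 1).
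2. We prove a more general formula with a free parameter at each simple pole. It accounts for the discrepancy with DT theory (Corollary 2).
3. We compute the path Voros coefficients of all the curves. The Voros formula of [KO2] and its relation to the free energy both need a correction at a double pole, and we find both corrections exactly (Theorem B).

**Method.** Refined correlators have poles on the antidiagonals. These obstruct the argument of [KO2], which integrates between the two points above one pole. We instead integrate between points above two *different* poles of the Gauss curve, along a path that does not meet its conjugate. Everything else follows from this one integral by sign changes, symmetry and confluence.

The combination of a variational formula, a quantum curve and contiguity relations comes from [IKT]. Refined versions of the first two are in [O2] and [KO1], and we prove the forms we need. The argument is close in spirit to Teschner's derivation of the Liouville three-point function [T].

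## 2. Setting and results

Fix $b=\beta^{1/2}\in\mathbb C^*$ and put
$$Q=b-b^{-1},\qquad \tau=b^{-1},\qquad \epsilon_1=b\hbar,\qquad \epsilon_2=-\tau\hbar .$$
We write $[X]_{\ge k}$ for the part of a series $X$ of order at least $k$ in $\hbar$.

### 2.1 The curves

Consider the compact genus zero curve $w^2=D(x;m)$, with $y=w/A(x)$ and involution $\sigma:w\mapsto-w$. The last column below is a set of linear forms in the masses $m_s$.

| Family | $A$ | $D$ | $\mathcal H$ |
|---|---|---|---|
| Gauss | $x(x-1)$ | $m_0^2(1-x)+m_1^2x+m_\infty^2x(x-1)$ | $m_\infty\pm m_0\pm m_1$ (four forms) |
| Kummer | $x$ | $x^2/4+m_\infty x+m_0^2$ | $m_\infty\pm m_0$ |
| Bessel | $x$ | $x/4+m_0^2$ | empty |
| Weber | $1$ | $x^2/4-m_\infty$ | $m_\infty$ |
| Airy | $1$ | $x$ | empty |

We assume $u(m)\ne0$ for all $u\in\mathcal H$, which says that the curve is smooth. In the Gauss family we also assume $m_\infty\neq0$.

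Call $s$ *Fuchsian* if $m_s$ enters $D$ through a term $m_s^2e_s(x)$. Such an $s$ is a double pole of $y^2dx^2$ if $m_s\ne0$, and a simple pole if $m_s=0$. Up to affine changes of $x$, the other four curves of hypergeometric type are special cases:

- degenerate Gauss is Gauss with $m_0=0$;
- Legendre is Gauss with $m_0=m_1=0$;
- Whittaker is Kummer with $m_0=0$;
- degenerate Bessel is Bessel with $m_0=0$.

Above each pole $s$ of even order lie two points $s_\pm$, with $\operatorname{Res}_{s_\pm}y\,dx=\pm m_s$. At $\infty_+$ we have $w\sim-x/2$ for Kummer and $w\sim x/2$ for Weber. Let $\mathcal R$ be the set of ramification points, $\mathcal P$ the set of poles of $y\,dx$, and $\partial_s=\partial/\partial m_s$.

### 2.2 The recursion

We follow [KO2, §2]. Let $B$ be the Bergman kernel and $\eta_p=\int_{\sigma p}^pB$. Choose $\mu_s\in\mathbb C$ for each pole of even order. The initial data are
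$$\omega_{0,1}=y\,dx,\qquad \omega_{0,2}(p,p_1)=-B(\sigma p,p_1),\qquad \omega_{\frac12,1}=\frac Q2\Big(-\frac{dy}y+\sum_s\mu_s\eta_{s_+}\Big).$$
Let $J=(p_1,\dots,p_n)$, and let $J_i$ be $J$ with $p_i$ omitted. For $g\in\frac12\mathbb Z_{\ge0}$ and $2g+n\ge2$,
$$\omega_{g,n+1}(p_0,J)=-\sum_{r}\operatorname*{Res}_{p=r}\frac{\eta_p(p_0)}{2\omega_{0,1}(p)}\,\mathrm{Rec}_{g,n+1}(p,J).\tag{1}$$
Here $r$ runs over $\mathcal R$, the points $\sigma p_0,\dots,\sigma p_n$, and the points $s_+$, and
$$\begin{aligned}\mathrm{Rec}_{g,n+1}={}&\sum_i\frac{dx\,dx_i}{(x-x_i)^2}\,\omega_{g,n}(p,J_i)+\sum^{*}_{\substack{g'+g''=g\\ I\sqcup I'=J}}\omega_{g',|I|+1}(p,I)\,\omega_{g'',|I'|+1}(p,I')\\&+\omega_{g-1,n+2}(p,p,J)+Q\,dx\,d_p\frac{\omega_{g-\frac12,n+1}(p,J)}{dx}.\end{aligned}$$
The star omits terms containing $\omega_{0,1}$. For $g>1$ the free energy is
$$F_g=\frac1{2-2g}\sum_{r\in\mathcal R\setminus\mathcal P}\operatorname*{Res}_r\Phi\,\omega_{g,1},\qquad d\Phi=y\,dx.$$

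We use two known facts, valid for $2g-2+n>0$. They are proved in [KO1, O1] and recalled in [KO2, Theorem 2.3, Lemma 2.6 and §4.1].

**(F1)** The form $\omega_{g,n}$ is symmetric and has no residues. Its only poles are at $p_i\in\mathcal R\setminus\mathcal P$ and at $p_i=\sigma p_j$.

**(F2)** For $q_i\in\mathcal P$ and generic $p_i$, the integral $\int_{q_1}^{p_1}\cdots\int_{q_n}^{p_n}\omega_{g,n}$, performed from the right, exists and is independent of the paths. It is meromorphic, and regular at $p_i=p_j$. Each intermediate integral is holomorphic at $\mathcal P$ in the next variable.

Fact (F2) is used only for Theorem B.

### 2.3 Loop equations and a parameter at simple poles

Put
$$H=A'^2-\tfrac32AA'',\qquad T[m]=\frac1{A^2}\Big(\frac{D(x;m)}{\hbar^2}-\frac{Q^2H}4\Big).$$
In each family $H=\sum_se_s$, summed over the Fuchsian $s$. Consider the following equations for $n\ge0$, where each variable stands for a point of the curve:
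$$\begin{aligned}&W_{n+2}(x,x,J)+\sum_{I\sqcup I'=J}W_{|I|+1}(x,I)W_{|I'|+1}(x,I')+Q\,\partial_xW_{n+1}(x,J)\\&\qquad+\frac1{A(x)}\sum_{i=1}^n\partial_{x_i}\frac{A(x)W_n(x,J_i)-A(x_i)W_n(x_i,J_i)}{x-x_i}=\delta_{n,0}\,T[m].\end{aligned}\tag{$L_n$}$$
They have exactly one solution of the form $W_n[m]=\sum_g\hbar^{2g-2+n}W_{g,n}$ with $W_{0,1}=y$. Indeed, the coefficient of $\hbar^{2g-2+n}$ in $(L_n)$ expresses $2yW_{g,n+1}$ through terms $W_{g',n'}$ with $2g'+n'\le 2g+n$.

Now assign a parameter $\mu_s$ to each simple pole as well. For every mass put
$$M_s=m_s+\tfrac12\hbar Q\mu_s .$$
Taylor expansion at fixed $x_i$ defines forms $\omega_{g,n}$ by
$$\sum_g\hbar^{2g-2+n}\omega_{g,n}=W_n[M]\,dx_1\cdots dx_n.\tag{2}$$
Lemma 1 below shows that **these are the forms (1) when $\mu_s=1$ at every simple pole**.

Other values of $\mu_s$ leave the initial data unchanged and add $Q^2(\mu_s^2-1)e_s\,dx/(8Aw)$ to $\omega_{1,1}$. The equations for all the other forms stay the same, and we define $F_g$ as before. Shifts of this kind appear in the unrefined setting in [BBKN].

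### 2.4 Results

With $\partial=d/du$, define the formal series
$$\mathsf f(u)=\frac{-\partial^2}{4\sinh\frac{\epsilon_1\partial}2\sinh\frac{\epsilon_2\partial}2}\Big(\frac{u^2}2\log u-\frac{3u^2}4\Big),\qquad \mathsf g(u)=\frac{\partial}{2\sinh\frac{\epsilon_1\partial}2}(u\log u-u).$$
They satisfy
$$\mathsf f(u-\tfrac{\epsilon_2}2)-\mathsf f(u+\tfrac{\epsilon_2}2)=\mathsf g(u),\qquad \mathsf g(u+\tfrac{\epsilon_1}2)-\mathsf g(u-\tfrac{\epsilon_1}2)=\log u.\tag{3}$$
The multiple Bernoulli polynomials are defined by $v^Ne^{cv}/\prod_{j=1}^N(e^{a_jv}-1)=\sum_kB_{N,k}(c\,|\,a)v^k/k!$. For $g>1$ and $k\ge1$, this gives
$$\begin{aligned}{}[\hbar^{2g-2}]\,\mathsf f(u+\hbar c)&=\frac{(-1)^{2g}B_{2,2g}(\frac Q2+c\,|\,b,-b^{-1})}{2g(2g-1)(2g-2)\,u^{2g-2}},\\ [\hbar^k]\,\mathsf g(u+\hbar c)&=\frac{(-1)^{k+1}B_{1,k+1}(\frac b2+c\,|\,b)}{k(k+1)\,u^k}.\end{aligned}\tag{4}$$
The operators defining $\mathsf f$ and $\mathsf g$ are even in $\partial$. So under $(u,c)\mapsto(-u,-c)$, the series $[\mathsf f(u+\hbar c)]_{\ge1}$ is even, while $[\mathsf f'(u+\hbar c)]_{\ge0}$ and $[\mathsf g(u+\hbar c)]_{\ge1}$ are odd. All coefficients of these three series tend to $0$ as $u\to\infty$.

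**Theorem A.** *For every curve of hypergeometric type, all $\mu_s\in\mathbb C$ and all $g\in\frac12\mathbb Z$ with $g>1$, we have $F_g=[\hbar^{2g-2}]\,\mathbb F(M)$, where*
$$\mathbb F(M)=\sum_{u\in\mathcal H}\mathsf f\big(u(M)\big)-\frac12\sum_{s\text{ double pole}}\ \sum_\pm\mathsf f\Big(2M_s\pm\frac{\hbar Q}2\Big).$$

The refined BPS structure of [KO2, §3] can be described as follows. Let $r$ be the number of simple poles.

- Set the masses of the simple poles to zero in the forms of $\mathcal H$. Each distinct resulting form is $Z(\gamma)/2\pi i$ for a pair of classes $\pm\gamma$ with $\Omega(\pm\gamma)=(t+t^{-1})^r$.
- Each double pole $s$ gives a pair $\pm\gamma$ with $Z(\gamma)/2\pi i=2m_s$ and $\Omega(\pm\gamma)=-t^{-1}$.

All other classes have $\Omega=0$. Write $\Omega=\sum_n\Omega_nt^n$. The quantum correction $Z_1$ is obtained from $Z$ by replacing each $m_s$ by $Q\mu_s/2$.

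**Corollary 1 (the Kidwai–Osuga conjecture).** *For the recursion (1) on each of the nine curves and every $g>1$,*
$$F_g=(-1)^{2g-2}\sum_\gamma\sum_{n\in\mathbb Z}\Omega_n(\gamma)\,\frac{B_{2,2g}\big(\frac Q2+\frac{Z_1(\gamma)}{2\pi i}+\frac{nQ}2\,\big|\,b,-b^{-1}\big)}{4g(2g-1)(2g-2)}\Big(\frac{2\pi i}{Z(\gamma)}\Big)^{2g-2}.\tag{5}$$

**Corollary 2.** *If instead $\mu_s=0$ at every simple pole, then (5) holds with $(t+t^{-1})^r$ replaced by $2^r$.*

The resulting values $1,2,4,-t^{-1}$ are the refined DT invariants $1,2,4,q^{-1/2}$ found in [KW], with $t=-q^{1/2}$.

*Proof of the corollaries.* Put $\hat u=(Z(\gamma)+\hbar Z_1(\gamma))/2\pi i$. By (4) and evenness, the pair $\pm\gamma$ contributes to (5) the coefficient of $\hbar^{2g-2}$ in
$$\tfrac12\sum_n(\Omega_n+\Omega_{-n})\,\mathsf f(\hat u+n\hbar Q/2).$$
For $\Omega=-t^{-1}$ this is the double-pole term of $\mathbb F$. At a simple pole, $M_s=\hbar Q\mu_s/2$, and it occurs with both signs in the sum over $\mathcal H$. This produces a factor $t+t^{-1}$ if $\mu_s=1$ and a factor $2$ if $\mu_s=0$. ∎

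For the Voros coefficients we use the original recursion (1). Choose numbers $\nu_q$, $q\in\mathcal P$, with sum $1$. Put $\int_\nu^p=\sum_q\nu_q\int_q^p$. The logarithmic derivative $S$ of the wave function of [KO1, KO2] is given by
$$S\,dx=\sum_{g,\,n\ge0}\frac{\hbar^{2g-1+n}\tau^{n+1}}{n!}\int_\nu^p\!\cdots\!\int_\nu^p\omega_{g,n+1}(p,\cdot,\dots,\cdot).\tag{6}$$
For a pole $s$ of even order, the path Voros coefficient is $V_s=\int_{s_-}^{s_+}[S_{\rm odd}]_{\ge1}dx$, where $S_{\rm odd}=\frac12(S-\sigma^*S)$. Put
$$N_s=M_s+\tfrac12\epsilon_2(\nu_{s_+}-\nu_{s_-})$$
at poles of even order, and $N_s=\hbar Q/2$ at simple poles. Let $\chi_s=1$ if $s$ is a double pole and $\chi_s=0$ otherwise.

**Theorem B.** *For every curve of hypergeometric type and every pole $s$ of even order,*
$$V_s=\Big[\sum_{u\in\mathcal H}(\partial_su)\,\mathsf g\big(u(N)\big)-\chi_s\sum_\pm\mathsf g\Big(2N_s\pm\frac{\epsilon_1}2\Big)\Big]_{\ge1}.\tag{7}$$
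*Let $N^\pm$ denote $N$ with $N_s$ replaced by $N_s\pm\epsilon_2/2$. Then*
$$V_s=\big[\mathbb F(N^-)-\mathbb F(N^+)+\chi_s\,\mathsf a(2N_s)\big]_{\ge1},\qquad \mathsf a(u)=\frac{\sinh\frac{\hbar Q\partial}2\,\sinh\frac{\epsilon_2\partial}2}{\sinh\frac{\epsilon_1\partial}2}\log u.\tag{8}$$

By (4), formula (7) is the Voros formula of [KO2, Theorem 1.1] with one change: for the classes with $\Omega=-t^{-1}$, the shift $nQ/2$ becomes $nb/2$. Also $\mathsf a(2N_s)=-\hbar Q/(4\beta m_s)+O(\hbar^2)$. So the uncorrected relation of [KO2, Proposition 1.3] holds at a double pole only when $Q=0$.

## 3. Three lemmas on the loop equations

**Lemma 1.** *If $\mu_s=1$ at every simple pole, then (1) and (2) define the same forms.*

*Proof.* Comparing poles and residues gives
$$\eta_p(p_0)=\frac{w(p)\,dx_0}{(x_0-x(p))\,w(p_0)},\qquad \eta_{s_+}=\partial_sy\,dx,\qquad \omega_{0,2}=\frac1{2w}\,\partial_{x_1}\Big(\frac{w_1-w}{x-x_1}\Big)dx\,dx_1.\tag{9}$$
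The last identity is the lowest order of $(L_1)$.

By (F1), the poles of the integrand of (1) that are not in the sum lie among $p_0,\dots,p_n$ and the points $s_-$. At $s_-$, the form $\omega_{\frac12,1}$ has at most a simple pole, and all the other forms in $\mathrm{Rec}_{g,n+1}$ are regular. So $\mathrm{Rec}_{g,n+1}$ has at most a simple pole there, except that $\mathrm{Rec}_{1,1}$ may have a double pole.

Hence there is a residue at $s_-$ only if $(g,n+1)=(1,1)$ and $s$ is a double pole. In that case $\omega_{\frac12,1}/dx$ has leading term $\frac Q2(1-\mu_s)/(x-s)$, or $\frac Q2(1+\mu_s)/x$ if $s=\infty$. In both cases the double pole of $\mathrm{Rec}_{1,1}$ has coefficient $Q^2(\mu_s^2-1)/4$. The residue theorem gives
$$\begin{aligned}\omega_{g,n+1}(p_0,J)={}&-\frac{\mathrm{Rec}_{g,n+1}(p_0,J)}{2\omega_{0,1}(p_0)}+\sum_id_{p_i}\frac{\eta_{p_i}(p_0)\,\omega_{g,n}(p_i,J_i)}{2\omega_{0,1}(p_i)}\\&+\delta_{g,1}\delta_{n,0}\sum_{s\text{ double}}\frac{Q^2(\mu_s^2-1)}{8m_s}\,\eta_{s_+}(p_0).\end{aligned}\tag{10}$$
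Multiply by $2y(p_0)$, use (9), and include the initial data. We obtain the equations $(L_n)$ with $T$ replaced by
$$\frac1{A^2}\Big(\frac D{\hbar^2}+\sum_{s\text{ of even order}}\frac{Q\mu_s}{2\hbar}\,\partial_sD+\sum_{s\text{ double}}\frac{Q^2(\mu_s^2-1)}4\,e_s\Big).$$
This equals $T[M]$, because $H=\sum e_s$ and $\mu_s=1$ at simple poles. Uniqueness of the solution finishes the proof. ∎

The equations $(L_n)$ make sense for arbitrary nonzero polynomials $A,D$ of degree at most $2$. By uniqueness, the forms $W_n\,dx_1\cdots dx_n$ are unchanged by affine changes of $x$ and by $(A,w)\mapsto(cA,cw)$.

**Lemma 2.** *Consider the region where all $x_i$ are finite, all $w_i\ne0$, and $p_i\ne\sigma p_j$. There the following functions are jointly holomorphic in the points and in the coefficients of $A$ and $D$:*
$$AW_{0,1}=w,\qquad AW_{\frac12,1}=\frac Q2\Big(A'-A\frac{w'}w\Big),\qquad\text{and all other }W_{g,n}.$$

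*Proof.* Multiply $(L_n)$ by $A(x)$ and use induction on $2g+n$. The unknown $W_{g,n+1}$ now has the nonvanishing coefficient $2w$. The divided differences are holomorphic, since in this region $x=x_i$ forces $p=p_i$.

The function $W_{\frac12,1}$ occurs only in the combination $AW_{\frac12,1}$, except in the equation for $W_{1,1}$. There, with $\ell=w'/w$, the relevant terms are
$$A\Big(W_{\frac12,1}^2+QW_{\frac12,1}'+\frac{Q^2H}{4A^2}\Big)=\frac{Q^2}4\Big(\frac{A''}2-2A'\ell+A(\ell^2-2\ell')\Big),$$
which is holomorphic. ∎

**Lemma 3.** *Suppose the Gauss curve has three double poles. Then the maps $x\mapsto1-x$ and $x\mapsto1/x$ preserve every $\omega_{g,n}$ with $2g-2+n>0$, provided the pairs $(m_s,\mu_s)$ are permuted accordingly.*

*Proof.* The first map is affine. The second preserves $\omega_{0,1}$, $\omega_{0,2}$, $\eta_p$ and $dx\,dx_i/(x-x_i)^2$. It adds $-Q\,dx/x$ to $\omega_{\frac12,1}$. For any one-form $\omega$, it adds $2Q\,\omega\,dx/x$ to $Q\,dx\,d(\omega/dx)$. It follows that both
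$$2\omega_{\frac12,1}\,\omega+Q\,dx\,d(\omega/dx)\qquad\text{and}\qquad\omega_{\frac12,1}^2+Q\,dx\,d(\omega_{\frac12,1}/dx)$$
are invariant.

The only other occurrence of $\omega_{\frac12,1}$ in (10) is for $(g,n+1)=(\frac12,2)$, in the terms that form the divided difference of $(L_1)$. There $A\,\omega_{\frac12,1}/dx$ changes by $-Q(x-1)$. The divided difference of this is constant and is killed by $\partial_{x_1}$. Induction using (10) completes the proof. ∎

## 4. An integral between two different poles

In this section we work in the Gauss family. Let $m$ range over a small polydisc centred at $(m_0,m_1,m_\infty)=(-1,2,0)$, where $m_\infty=0$ is allowed. Let $x$ range over a small convex neighbourhood of $[0,1]$. At the centre of the polydisc $D=1+3x$. So there is a nonvanishing branch $w$ with $w(0)=-m_0$ and $w(1)=m_1$. On this sheet, $[0,1]$ is a path from $0_+$ to $1_+$.

All variables stay on this sheet, and $W_n$ means $W_n[m]$. By Lemma 2, $W_n$ is holomorphic for $n\ge2$. The series $W_1$ has only simple poles, at $j=0,1$, with residues $m_j/\hbar+Q/2$. The $W_n$ are symmetric, by Lemma 1 with $\mu=0$, (F1) and continuity.

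For a function $h$ with at most simple poles at $0$ and $1$, of residues $r_0$ and $r_1$, put
$$\operatorname{Reg}h=\int_0^1\Big(h-\frac{r_0}x-\frac{r_1}{x-1}\Big)dx.$$
This operation commutes with mass derivatives. It kills $1/x$, $1/(x-1)$ and $1/A$.

**Proposition 4.** *There are an affine function $\ell(m)$ and a constant $c$ such that*
$$\hbar^{-1}\operatorname{Reg}W_1=K(m)+\hbar^{-2}\ell(m)+\hbar^{-1}c,$$
*where*
$$K(m)=\sum_\pm\mathsf f'(m_1-m_0\pm m_\infty)+\mathsf f'\Big(2m_0+\frac{\hbar Q}2\Big)-\mathsf f'\Big(2m_1+\frac{\hbar Q}2\Big).$$

The proof has four steps. We fix a branch of the logarithm of each linear form that occurs.

### Step 1. Integration is differentiation

Let $\nabla=\frac12(\partial_1-\partial_0)$ and
$$U_n(J)=\int_0^1W_{n+1}(J,\xi)\,d\xi+\frac{\delta_{n,1}}{2A(x_1)}.$$
We claim that $U_n=\hbar\nabla W_n$ for all $n\ge1$.

Integrate $(L_{n+1})$ over $[0,1]$ in its last variable $\xi$. The total derivative in $\xi$ contributes
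$$\frac{W_{n+1}(x,J)}{A(x)}-\frac{\delta_{n,0}}{A(x)}\Big(\frac{m_1/\hbar+Q/2}{x-1}+\frac{m_0/\hbar+Q/2}x\Big).$$
Since $\nabla D=m_1x+m_0(x-1)$, this equals
$$2W_{n+1}(x,J)\cdot\frac1{2A}+\delta_{n,0}\Big(Q\,\partial_x\frac1{2A}-\hbar\nabla T\Big).$$
The terms containing $1/(2A)$ supply the correction to $U_1$ in the products and in the $Q\partial_x$ term. That correction drops out of the divided differences. Hence
$$\begin{aligned}&U_{n+2}(x,x,J)+2\sum_{I\sqcup I'=J}W_{|I|+1}(x,I)U_{|I'|+1}(x,I')+Q\,\partial_xU_{n+1}(x,J)\\&\qquad+\frac1{A(x)}\sum_i\partial_{x_i}\frac{A(x)U_n(x,J_i)-A(x_i)U_n(x_i,J_i)}{x-x_i}=\delta_{n,0}\,\hbar\nabla T.\end{aligned}$$
Applying $\hbar\nabla$ to $(L_n)$ shows that $\hbar\nabla W_n$ solves the same system. Both solutions are $O(\hbar^{n-1})$. The system determines such a solution recursively, just as $(L_n)$ does. This proves the claim.

Iterating, for $k\ge1$ we get
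$$\int_{[0,1]^k}W_{k+1}(x,\cdot)=(\hbar\nabla)^kW_1(x)-\frac{\delta_{k,1}}{2A(x)}.\tag{11}$$

### Step 2. A Riccati equation

Define
$$Y(x;z)=\sum_{n\ge0}\frac{\tau^n}{n!}\int_{[0,z]^n}W_{n+1}(x,\cdot),\qquad Y_2(x;z)=\sum_{n\ge0}\frac{\tau^n}{n!}\int_{[0,z]^n}W_{n+2}(x,x,\cdot),$$
and let $S(x)=\tau Y(x;x)$. By symmetry,
$$S=\tau W_1+\frac d{dx}\sum_{n\ge2}\frac{\tau^n}{n!}\int_{[0,x]^n}W_n.$$
These integrands are holomorphic near the closed cubes, so (11) gives
$$\operatorname{Reg}S=\Theta\big(\hbar^{-1}\operatorname{Reg}W_1\big),\qquad \Theta=\sum_{n\ge1}\frac{(-\epsilon_2)^n\nabla^{n-1}}{n!}.\tag{12}$$

Now integrate $(L_n)$ over $[0,z]^n$, multiply by $\tau^n/n!$, and sum over $n$:
$$Y_2+Y^2+Q\,\partial_xY+\frac\tau{A(x)}\left[\frac{A(x)Y(x;z)-A(\xi)Y(\xi;z)}{x-\xi}\right]_{\xi=0}^{\xi=z}=T.\tag{13}$$
Let $z\to x$. The upper limit contributes $\tau(\partial_xY+YA'/A)$. We have $Q+\tau=\tau^{-1}$, and $S'=\tau\,\partial_xY+\tau^2Y_2$ at $z=x$. Therefore
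$$\frac{S'+S^2}{\tau^2}+\frac S{x-1}-\frac{\tau(m_0/\hbar+Q/2)}{xA}=T.$$
Put $\widetilde S=S+\tau^2/(2(x-1))$. Then
$$A^2(\widetilde S'+\widetilde S^2)=\tau^2A^2T+\tau^3\Big(\frac{m_0}\hbar+\frac Q2\Big)(x-1)+\Big(\frac{\tau^4}4-\frac{\tau^2}2\Big)x^2.$$
The right side is a quadratic polynomial. Using $\tau Q=1-\tau^2$, its value at $0$, its value at $1$ and its leading coefficient are
$$\frac{(m_0+\epsilon_2/2)^2}{\epsilon_1^2}-\frac14,\qquad\frac{m_1^2}{\epsilon_1^2}-\frac14,\qquad\frac{m_\infty^2}{\epsilon_1^2}-\frac14.$$

In any of the families, let $P[m]=\sum_{k\ge-1}\epsilon_1^kP_k$ be the unique formal solution of
$$P'+P^2=\frac1{A^2}\Big(\frac{D(x;m)}{\epsilon_1^2}-\frac H4\Big),\qquad P_{-1}=y.\tag{14}$$
We have shown that $\widetilde S=P[m_0+\epsilon_2/2,m_1,m_\infty]$. Thus
$$\operatorname{Reg}S=\operatorname{Reg}P[m_0+\epsilon_2/2,m_1,m_\infty].\tag{15}$$

### Step 3. Contiguity

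Write $\epsilon=\epsilon_1$. Equation (14) is $(L_0)$ with $Q=1$, $\hbar=\epsilon$ and the term $W_2$ omitted. The proof of Lemma 2 therefore shows that $P_k$ is holomorphic for $k\ge1$. So $P$ has only simple poles, at $j=0,1$, with residues $m_j/\epsilon+\frac12$.

We claim that
$$\operatorname{Reg}P[m]=G(m)+\epsilon^{-1}(\text{affine function of }m)+\text{constant},\tag{16}$$
where
$$G(m)=\sum_\pm\mathsf g(m_1-m_0\pm m_\infty)+\mathsf g(2m_0+\tfrac\epsilon2)-\mathsf g(2m_1+\tfrac\epsilon2).$$
This is a formal version of Gauss's connection formula.

Fix a sign $\kappa=\pm1$. Put $\rho_0=m_0/\epsilon$, $\rho_1=\kappa m_1/\epsilon$ and
$$R=P+\frac{\rho_0-\frac12}x+\frac{\rho_1-\frac12}{x-1}.$$
By (14), $R$ is the logarithmic derivative of a formal solution $\phi$ of the hypergeometric equation
$$A\phi''+\big[(1-2\rho_0)(x-1)+(1-2\rho_1)x\big]\phi'+C\phi=0,\qquad C=(\tfrac12-\rho_0-\rho_1)^2-\frac{m_\infty^2}{\epsilon^2}.\tag{17}$$
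Differentiating shows that $\phi'$ solves (17) with both $\rho_j$ lowered by $\frac12$. This is the shift $m\mapsto m+\epsilon v_\kappa$, where $v_\kappa=-\frac12(1,\kappa,0)$. A formal Riccati solution is determined by its leading term, so $R[m+\epsilon v_\kappa]=R+R'/R$.

Define a holomorphic series $h$ as follows.

- If $\kappa=1$, let $h=\epsilon AR$. Then $h(0)=-2m_0$ and $h(1)=2m_1$.
- If $\kappa=-1$, then $R$ is regular at $1$, and (17) gives $R(1)=-C/(1-2\rho_1)$. Let $h=\epsilon xR$. Then
$$h(0)=2m_0,\qquad h(1)=-\frac{(m_1-m_0+\epsilon/2)^2-m_\infty^2}{2m_1+\epsilon}.$$

In both cases $h'/h$ equals $P[m+\epsilon v_\kappa]-P[m]$ up to multiples of $1/x$ and $1/(x-1)$. In particular it has no poles on $(0,1)$, so the leading coefficient of $h$ has no zeros on $[0,1]$. Hence
$$\operatorname{Reg}P[m+\epsilon v_\kappa]-\operatorname{Reg}P[m]=\log\frac{h(1)}{h(0)}.$$
By (3), $G$ satisfies the same two difference equations up to constants in $\pi i\mathbb Z$.

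Let $E=\operatorname{Reg}P-G$, and regard $v_\kappa$ as a derivation. Then $(e^{\epsilon v_\kappa}-1)E$ is constant. Applying the power series $\epsilon v_\kappa/(e^{\epsilon v_\kappa}-1)$ shows that $\epsilon v_\kappa E$ is constant. As this holds for both signs,
$$E=\epsilon^{-1}(c_0m_0+c_1m_1)+\sum_{k\ge-1}\epsilon^kE_k(m_\infty).$$
Each $P_k$ is homogeneous of degree $-k$ in $m$. Together with the explicit form of $G$, this shows that $E_{-1}''$, $E_0'$ and the $E_k$ with $k\ge1$ are homogeneous of negative degree. They are also holomorphic at $m_\infty=0$, so they vanish. This proves (16).

### Step 4. Inverting $\Theta$

If $u$ is affine in $m$ and $\nabla u=\pm1$, then (3) gives
$$\Theta\,\mathsf f'(u)=\pm\big(\mathsf f(u\mp\epsilon_2)-\mathsf f(u)\big)=\mathsf g(u\mp\epsilon_2/2).$$
Since $\hbar Q=\epsilon_1+\epsilon_2$, it follows that $\Theta K=G(m_0+\epsilon_2/2,m_1,m_\infty)$. By (12), (15) and (16),
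$$\Theta\big(\hbar^{-1}\operatorname{Reg}W_1-K\big)=\hbar^{-1}(\text{affine function of }m)+\text{constant}.$$
Now apply $\Theta^{-1}=-\epsilon_2^{-1}\big(1+\frac12\epsilon_2\nabla+\cdots\big)$, noting that $\nabla^2$ kills the right side. This proves Proposition 4. ∎

## 5. Proof of Theorem A

**Proposition 5.** *For every curve and all $\mu$, the forms $\omega_{g,1}$ with $g\ge1$ are exact and holomorphic outside $\mathcal R$. For every pole $s$ of even order,*
$$\sum_{g\ge1}\hbar^{2g-2}\int_{s_-}^{s_+}\omega_{g,1}=\Big[\sum_{u\in\mathcal H}(\partial_su)\,\mathsf f'\big(u(M)\big)-\chi_s\sum_\pm\mathsf f'\Big(2M_s\pm\frac{\hbar Q}2\Big)\Big]_{\ge0}.\tag{18}$$

Note that the right side is $[\partial_s\mathbb F(M)]_{\ge0}$.

*Proof.* For the Airy curve this is just (F1).

*The Gauss curve with three double poles.* The first assertion is (F1). Substitute $m\mapsto M$ in Proposition 4. The error terms still have negative order in $\hbar$, so
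$$\sum_{g\ge1}\hbar^{2g-2}\int_{0_+}^{1_+}\omega_{g,1}=[K(M)]_{\ge0}.\tag{19}$$
By exactness the integrals do not depend on the path. So the coefficients on both sides are single-valued holomorphic functions on the connected set where $m_0m_1m_\infty\prod_{u\in\mathcal H}u(m)\neq0$. Hence (19) holds on all of that set.

Replace $(m_1,\mu_1)$ by $(-m_1,-\mu_1)$. This leaves $D(x;M)$ and the forms (2) unchanged, but it exchanges the labels $1_+$ and $1_-$. Subtract the resulting identity from (19) and use the oddness of $\mathsf f'$:
$$\sum_{g\ge1}\hbar^{2g-2}\int_{1_-}^{1_+}\omega_{g,1}=\Big[\sum_{\pm,\pm}\mathsf f'(M_1\pm M_0\pm M_\infty)-\sum_\pm\mathsf f'\Big(2M_1\pm\frac{\hbar Q}2\Big)\Big]_{\ge0}.$$
This is (18) for $s=1$. Lemma 3 gives the cases $s=0$ and $s=\infty$.

*The other curves.* Each is a limit, as $L\to\infty$, of curves $(A_L,D_L)$ already treated. For a Gauss curve with simple poles, replace $m_s$ by $m_s+1/L$ at each simple pole. Then use the following rows in order. In the coordinate $x'$, and after rescaling $(A,w)$, the curve $(A_L,D_L)$ is the source curve with masses $m'$.

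| Limit | Source | $A_L$ | $D_L$ | $x'$ | $m'$ |
|---|---|---|---|---|---|
| Kummer | Gauss | $x(1-x/L)$ | $D+(m_\infty^2-m_0^2)x/L$ | $x/L$ | $m_0'=m_0,\ m_1'=m_\infty+\frac L2,\ m_\infty'=-\frac L2$ |
| Bessel | Kummer | $x$ | $D+x^2/(4L^2)$ | $x/L$ | $m_0'=m_0,\ m_\infty'=\frac L4$ |
| Weber | Kummer | $1-x/L$ | $D+m_\infty^2/L^2$ | $L(x-L)$ | $m_0'=\frac{L^2}2-m_\infty,\ m_\infty'=\frac{L^2}2$ |

The first two rows allow $m_0=0$. In all cases $m'$ is affine in $m$, with linear part independent of $L$. So the shift $m\mapsto M$ corresponds to parameters $\mu'$ independent of $L$. For each even-order pole $s$ of the limit curve, the points $s_\pm$ of the source converge to the points with the same labels.

The polynomials $A_L,D_L$ converge coefficientwise in $(x,m)$, and the two branch points converge to distinct points of $\mathbb P^1$. By Lemma 2, the forms $\omega_{g,1}$ converge locally uniformly away from $\mathcal R$, the roots of $A$, and $x=\infty$. By Cauchy's formula on small circles, they also converge uniformly near every other point outside $\mathcal R$. So holomorphy outside $\mathcal R$, exactness, and the integrals from $s_-$ to $s_+$ all pass to the limit.

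On the right side of (18), the terms whose arguments tend to infinity tend to zero. The remaining terms are exactly those of (18) for the limit curve. ∎

We need one estimate at poles of order greater than two.

**Lemma 6.** *Let $e=1,2,\frac12,\frac23$ for the Kummer, Bessel, Weber and Airy families respectively. As $x\to\infty$,*
$$\omega_{g,1}=O\big(|x|^{(1-2g)/e}\big)\frac{dx}x\qquad(g\ge0).$$

*Proof.* The scaling $(x,m,\hbar)\mapsto(\lambda^ex,\lambda m,\lambda\hbar)$ preserves $T[M]\,dx^2$. Write $\omega_{g,1}=h_g(x;m)\,dx/x$. By uniqueness,
$$h_g(\lambda^ex;m)=\lambda^{1-2g}h_g(x;m/\lambda).$$
Neither $A$ nor $D(x;0)$ vanishes on $|x|=1$. By Lemma 2, $h_g(x;m/\lambda)$ is therefore bounded there, on both sheets, as $\lambda\to+\infty$. ∎

*Proof of Theorem A.* Let $g>1$. By Proposition 5 and Lemma 6, $\omega_{g,1}=df$ for a meromorphic function $f$ with poles only in $\mathcal R\setminus\mathcal P$. Integration by parts and the residue theorem give
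$$(2-2g)F_g=-\sum_{r\in\mathcal R\setminus\mathcal P}\operatorname*{Res}_rf\,y\,dx=\sum_{q\in\mathcal P}\operatorname*{Res}_qf\,y\,dx.$$

At each $q\in\mathcal P$ the form $(f-f(q))\,y\,dx$ has no residue. This is clear if $y\,dx$ has a simple pole at $q$. Otherwise Lemma 6 bounds the form by $O(|x|^{(2-2g)/e})\,dx/x$, and $g>1$. Moreover $y\,dx$ is odd under $\sigma$, so it has no residue at a ramification point. Summing over poles $s$ of even order, we obtain
$$(2-2g)F_g=\sum_sm_s\int_{s_-}^{s_+}\omega_{g,1}=\sum_sm_s\partial_s\,[\hbar^{2g-2}]\,\mathbb F(M).$$
By (4), $[\hbar^{2g-2}]\,\mathbb F(M)$ is homogeneous of degree $2-2g$ in the masses, and the masses of the simple poles are zero. Euler's identity finishes the proof. ∎

## 6. Proof of Theorem B

**Lemma 7.** *Let $N=m+\hbar c$ for any constant vector $c$. The coefficients of $[P[N]]_{\ge1}\,dx$ are exact and holomorphic outside $\mathcal R$. Its integral from $s_-$ to $s_+$ is the right side of (7).*

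*Proof.* First take the Gauss curve with three double poles. At $j_\pm$, $j=0,1$, the polar part of $P[N]$ is $(\pm N_j/\epsilon_1+\frac12)/(x-j)$, which has no terms of positive order. The maps $x\mapsto1-x$ and $x\mapsto1/x$ permute the masses in (14), and they change $P\,dx$ by at most a constant multiple of $dx/x$. This gives holomorphy above $\infty$ as well.

The odd part of $P\,dx$ has no residues at $\mathcal R$. By (14) the even part is $-\frac12d\log P_{\rm odd}$, whose coefficients of positive order are exact. This proves the first assertion for this curve.

By (16) and analytic continuation,
$$\int_{0_+}^{1_+}[P[N]]_{\ge1}\,dx=[G(N)]_{\ge1}.$$
This is the analogue of (19). The sign change, the permutations and the limits in the proof of Proposition 5 now apply unchanged, with $\mathsf g$ in place of $\mathsf f'$ and $\epsilon_1/2$ in place of $\hbar Q/2$. ∎

It remains to identify the quantum curve. Its existence is due to [KO1]. We derive it in our normalisation.

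**Lemma 8.** *For a curve with a pole of even order, the series $S$ of (6) differs from $P[N]$ by a rational function of $x$ that is independent of $\hbar$. Here $N$ is as in Theorem B.*

*Proof.* Repeat the derivation of (13) with $W_n[M]$ in place of $W_n[m]$ and $\int_\nu^z$ in place of $\int_0^z$. This is allowed by (F2). Since $\sum_q\nu_q=1$, the contribution of the upper limit is unchanged.

Consider a lower limit $q$. The first half of the divided difference contributes $-\nu_qS/(x-s)$ if $q$ lies above a finite point $s$, and nothing if $q$ lies above $\infty$.

The second half contributes only if the partially integrated form has a pole at $q$. By (F2), this happens only for $\omega_{0,1}$, $\omega_{\frac12,1}$ and $\int_\nu^z\omega_{0,2}$. The last has at most a simple pole at $q$, with residue independent of $z$. So the contribution is a constant multiple of $1/((x-s)A)$ for finite $s$, and of $1/A$ for $s=\infty$. Therefore
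$$\frac{S'+S^2}{\tau^2}+\Big(\frac{A'}A-\sum_s\frac{n_s}{x-s}\Big)S=T[M]+\sum_s\frac{c_s}{(x-s)A}+\frac{c_\infty}A.$$
The sums run over the finite double poles, $n_s=\nu_{s_+}+\nu_{s_-}$, and the constants $c_s,c_\infty$ are $O(\hbar^{-1})$. In the Bessel family $c_\infty=0$, because $A=x$ and $w/x\to0$.

Put
$$\widetilde S=S+\frac{\tau^2}2\Big(\frac{A'}A-\sum_s\frac{n_s}{x-s}\Big).$$
Then $\widetilde S$ solves (14) with $D$ replaced by a polynomial $\widetilde D=D+O(\hbar)$. The difference $\widetilde D-D$ has degree at most $2$ for Gauss and at most $1$ for Kummer, and it is constant for Bessel and Weber.

At a simple pole $s$, direct evaluation gives
$$\widetilde D(s)=M_s^2+\tfrac14\epsilon_1^2\big((1-\tau^2)^2-\tau^2Q^2\big)=M_s^2.$$
Hence $\widetilde D=D(x;\widetilde N)$ for some $\widetilde N=m+O(\hbar)$ with $\widetilde N_s=M_s=N_s$ at simple poles, and $\widetilde S=P[\widetilde N]$.

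At a pole $s$ of even order, compare the residues at $s_+$ of the odd parts. For $P[\widetilde N]\,dx$ the residue is $\widetilde N_s/\epsilon_1$, since $P_0$ is even and $P_k\,dx$ is exact for $k\ge1$.

In (6), the terms of positive order are exact by (F2) and symmetry. In a global coordinate with $\sigma z=-z$,
$$\int_q^z\omega_{0,2}(z,\cdot)=\frac{dz}{z+q}-\frac{dz}{2z},$$
whose odd part is $-\eta_q/2$. So
$$\operatorname*{Res}_{s_+}S_{\rm odd}\,dx=\tau\Big(\frac{m_s}\hbar+\frac{Q\mu_s}2\Big)-\frac{\tau^2}2(\nu_{s_+}-\nu_{s_-})=\frac{N_s}{\epsilon_1}.$$
Thus $\widetilde N=N$. ∎

*Proof of Theorem B.* An exact form that is regular at $s_\pm$ has the same integral from $s_-$ to $s_+$ as its odd part. So Lemmas 7 and 8 give (7).

For (8), the terms indexed by $\mathcal H$ agree by (3). If $s$ is a double pole, (3) shows that its term in $\mathbb F$ contributes
$$-2\cosh\frac{(\epsilon_1+\epsilon_2)\partial}2\,\cosh\frac{\epsilon_2\partial}2\ \mathsf g(u)\Big|_{u=2N_s}$$
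to $\mathbb F(N^-)-\mathbb F(N^+)$. The corresponding term of (7) is $-2\cosh(\epsilon_1\partial/2)\,\mathsf g(u)$ at $u=2N_s$. The second minus the first is
$$2\sinh\frac{(\epsilon_1+\epsilon_2)\partial}2\,\sinh\frac{\epsilon_2\partial}2\ \mathsf g(u)=\mathsf a(u),$$
evaluated at $u=2N_s$. ∎
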